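\documentclass[prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\def\k{{\bf k}}
\def\q{{\bf q}}
\def\p{{\bf p}}
\def\r{{\bf r}}
\def\v{{\bf v}}
\def\e{{\bf e}}
\def\E{{\mathbb E}}
\def\cG{{\cal G}}
\def\ve{\varepsilon}
\def\tr{\,{\rm tr}\,}
\def\Im{\,{\rm Im}\,}
\def\Re{\,{\rm Re}\,}

\title{Displacement of the boson peak from the van Hove singularity in solids with topological and positional disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A resolvent analysis is used to determine, with error bounds, how the van Hove cusp of a three-dimensional harmonic crystal turns into a boson peak. We treat topological defects of fixed strength at small concentration $c$, and positional or force-constant disorder of small variance $\sigma^2$. It is proved that the peak moves \emph{up} in frequency, as $c^{2/3}$ or $\sigma^{4/3}$. The level-repelling shift, whatever its sign, is of smaller order. The prefactor and the universal shape of the peak are obtained exactly, at a spectral resolution finer than the displacement. Positional disorder reproduces the effect of topological disorder at the peak, but not in general on its low-frequency flank.
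\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

The reduced vibrational density of states (VDOS) of a disordered solid, $g(\omega)/\omega^2$, has a maximum known as the boson peak (BP). In a crystal the same function has a cusp at a van Hove (VH) singularity \cite{vanHove}. The relation between these two features has been disputed for a long time.

For lattices with random force constants, the question has been studied numerically and in the coherent potential approximation \cite{Schirmacher,Taraskin,Pinski}. Taraskin \emph{et al.} \cite{Taraskin} identified the BP with the lowest VH singularity, pushed down by level repelling. Simdyankin \emph{et al.} \cite{Simdyankin} extended this picture to a topologically disordered model glass. They gave numerical evidence that its modes are shifted and hybridized modes of a crystalline counterpart, and argued that positional disorder can simulate topological disorder. They left open the case of altered connectivity with constant force constants.

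Later work has both supported the identification \cite{Chumakov} and separated the two features \cite{Milkus,Wang}. Recent treatments are phenomenological \cite{Ding} or numerical \cite{Lerner}, or use eigenvalue inequalities that do not locate the peak \cite{Jiang}. Rigorous weak-disorder results include a local law away from the critical energies \cite{Black} and continuity bounds on the integrated density of states \cite{Fischer}. We know of no earlier determination of the law by which the peak leaves the singularity.

In this paper we derive that law. Let $\ve$ be the concentration of topological defects or the variance of positional disorder. We prove that
\begin{equation}
\omega_{\rm BP}^2-\omega_{\rm VH}^2=\left(\frac{A\Gamma\ve}{4b}\right)^{2/3}[1+o(1)],\qquad \ve\to0 ,
\label{main}
\end{equation}
where $A$ and $b$ are positive constants of the crystal and $\ve\Gamma$ is the width of the saddle-point modes. The displacement is upward and much larger than the level-repelling shift, which is $O(\ve)$.

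The mechanism is simple. Damping a square-root cusp, as is customary in modulation spectroscopy \cite{Cardona}, removes a density proportional to $\ve/\sqrt{x}$ at a distance $x$ above it. This loss competes with the linear decrease of the crystalline spectrum at $x\sim\ve^{2/3}$. The first-order terms involved are classical \cite{Lifshitz,EKL}. The difficulty lies in the remainder, because absolute-value estimates of the next order give $\ve^2/x^2$, which is as large as the effect itself.

The method and the required properties of the crystal are given in Sec.~\ref{s2}, and the disordered structures are defined in Sec.~\ref{s3}. Section~\ref{s4} contains the results and their proofs, and Sec.~\ref{s5} the conclusions.

\section{Resolvent analysis}
\label{s2}

\subsection{Definitions and assumptions}

Let $D_0$ be the real symmetric, finite-range dynamical matrix of a crystal with cells $\r\in{\mathbb Z}^3$ and any number of degrees of freedom per cell. Its Bloch matrix is $D_0(\k)$. The dynamical matrix of the disordered solid is $D$. We write
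\[
\lambda=\omega^2,\quad \lambda_0=\omega_{\rm VH}^2>0,\quad z=\lambda_0+\zeta,\quad \zeta=x+iy,\quad G=(D-z)^{-1},\quad G_0=(D_0-z)^{-1},
\]
with $0<y\le1/2$. The letters $C$ and $\kappa$ denote positive constants whose values may change.

For a translation-covariant random matrix $X$, let $\tau(X)=\E\tr X(0,0)$ be the mean trace per cell. It is cyclic, the norms $\|X\|_m=[\tau(|X|^m)]^{1/m}$ obey H\"older's inequality, and every matrix element satisfies $\E|X_{ij}|\le\|X\|_1$.

As in an experiment, the spectrum is observed at finite resolution. Fix a smooth, even function $\phi\ge0$ with unit integral and support in $[-1,1]$, and put $\phi_\eta(x)=\eta^{-1}\phi(x/\eta)$. The density of eigenvalues and the reduced VDOS at resolution $\eta$ are
\[
\rho_\eta(\lambda)=\tau[\phi_\eta(D-\lambda)],\qquad R_\eta(\lambda)=2\rho_\eta(\lambda)/\sqrt\lambda .
\]
The unsmoothed crystalline quantities are $\rho_0$ and $R_0$. We assume that $\rho_0$ is continuous, as is usual in three dimensions. Then
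\begin{equation}
\|G_0\|_1\le C\ln(1/y),\qquad \|G_0\|_m\le C_m\,y^{-1+1/m}\quad(m>1).
\label{norms}
\end{equation}

Let $S$ be the set of $\k$ at which $\lambda_0$ is an eigenvalue of $D_0(\k)$. We make two assumptions about it.

(H1) $S$ contains finitely many saddle points $\k_j$, at least one, of the following kind. Let $M(\q,\zeta)$ be the Schur complement of $D_0(\k_j+\q)-z$ on the $\lambda_0$ eigenspace of $D_0(\k_j)$. Then $M(\q,0)=Q_j(\q)+O(|\q|^3)$ with $Q_j$ homogeneous quadratic, and in suitable linear coordinates $\q=(q_1,\q_\perp)$ of unit Jacobian,
\[
Q_j(q_1,0)<0,\qquad Q_j(0,\q_\perp)>0,\qquad
B_j\equiv\int\frac{d^3q}{(2\pi)^3}\,[Q_j(iq_1,\q_\perp)+1]^{-2}>0 .
\]

(H2) At every other $\k\in S$ there is a vector $\v$ such that $\v\cdot\nabla D_0(\k)$ is positive definite on the $\lambda_0$ eigenspace. Moreover, $S$ contains no open piece of a plane.

For a single branch, (H1) describes an ordinary saddle with one descending direction, and $B_j>0$ is automatic. The first part of (H2) then says that the group velocity does not vanish elsewhere on $S$. The matrix form allows branches to touch.

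For a periodic finite-range matrix $F$ we define
\[
\beta(F)=\sum_j\tr[B_jF(\k_j)],\qquad A=2\beta(1)/\pi>0 ,
\]
where $F(\k_j)$ is projected on the eigenspace.

\subsection{The crystalline singularity}

{\bf Lemma 1.} \emph{There is $\delta_0>0$ such that, for $|\zeta|\le\delta_0$ and uniformly for periodic $F,F'$ of bounded norm and range,}
\begin{gather}
|\tau(FG_0F'G_0)|\le C|\zeta|^{-1/2},\label{L1a}\\
\tau(FG_0)=c_0(F)-2i\beta(F)(-\zeta)^{1/2}+c_1(F)\zeta+O(|\zeta|^{3/2}).\label{L1b}
\end{gather}
\emph{The expansion may be differentiated once in $\zeta$.}

In particular, matrix elements of $G_0$ at a fixed distance are bounded and approach their values at $\lambda_0+i0$ with error $O(|\zeta|^{1/2})$. Writing $x_\pm^\alpha=|x|^\alpha$ for $\pm x>0$, and zero otherwise, we also have
\begin{equation}
\rho_0(\lambda_0+x)=\rho_0(\lambda_0)-Ax_-^{1/2}+\rho_0'(\lambda_0+)\,x+O(|x|^{3/2}).
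\label{cusp}
\end{equation}

\emph{Proof.} We deform the Brillouin zone into the complex domain, a device from resonance theory \cite{Gerard}.

For real $\p=\k-\k_j$ put $\v=(-p_1,\p_\perp)$. The mixed terms of $Q_j$ drop out of
\[
\v\cdot\nabla Q_j=2[Q_j(0,\p_\perp)-Q_j(p_1,0)].
\]
Hence $\v\cdot\nabla M(\p,x)\ge\kappa|\p|^2$ for small $\p$ and $x$. If $u$ is a $\lambda_0$ eigenvector at $\k$ and $u_j$ is its projection on the eigenspace at $\k_j$, then $\langle u,\v\cdot\nabla D_0\,u\rangle=\langle u_j,\v\cdot\nabla M\,u_j\rangle$. Thus this $\v$ has the positivity property in (H2). That property is convex in $\v$ and open in $\k\in S$. A partition of unity therefore gives a smooth periodic field $\v(\k)$ that has it on $S\setminus\{\k_j\}$ and equals $(-p_1,\p_\perp)$ in small balls around the saddles.

The matrix $D_0(\k-i\theta\v)-z$ is invertible for small $\theta\ge0$ and small $\zeta$ with $y\ge0$, $\theta+y>0$. In the balls, $M+\zeta$ is $O(|\q|^2)$ and is Hermitian for real arguments, so Taylor's formula gives
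\begin{equation}
\Im M(\p-i\theta\v,\zeta)=-\theta\,\v\cdot\nabla M(\p,x)-y+O[(\theta^2+y)|\p|^2]\le-\kappa(\theta|\p|^2+y).
\label{ImM}
\end{equation}
Outside the balls, a unit null vector $u$ would satisfy $\theta\langle u,\v\cdot\nabla D_0\,u\rangle+y=O(\theta^2)$. Along a sequence with $\theta,\zeta\to0$ such vectors accumulate at a $\lambda_0$ eigenvector, which contradicts the positivity.

By Stokes' theorem, the zone integrals can thus be taken over the contour $\k-i\theta\v(\k)$ with a fixed small $\theta>0$. Outside the balls $G_0$ is bounded on this contour. Inside them, Eq.~(\ref{ImM}) and $M=-\zeta+O(|\p|^2)$ give $\|G_0\|\le C(|\p|^2+|\zeta|)^{-1}$. Integrating the square of this bound proves Eq.~(\ref{L1a}).

To obtain Eq.~(\ref{L1b}), consider $\tau(FG_0^3)$. In a ball, $M$ is the sum of $Q_j-\zeta$, a cubic form and $O(|\p|^4+|\zeta||\p|^2)$. By block inversion, the integrand is the sum of $\tr[F(\k_j)(Q_j-\zeta)^{-3}]$, a term odd in $\p$, and $O[(|\p|^2+|\zeta|)^{-2}]$. The odd term integrates to zero and the last one to $O(|\zeta|^{-1/2})$. Extending the first integral to all $\p$ costs $O(1)$ and leads to
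\[
I=s_1s_2^2\int\frac{d^3p}{(2\pi)^3}\,[Q_j(s_1p_1,s_2\p_\perp)-\zeta]^{-3},\qquad s_1=1+i\theta,\quad s_2=1-i\theta .
\]

Let $\alpha=\arg s_1$ and $\alpha'=-\arg s_2$. After multiplication by $e^{-i(\alpha-\alpha')}$, the bracket has negative definite imaginary part as long as $0<\alpha+\alpha'<\pi$ and $0<\arg\zeta-\alpha+\alpha'<\pi$. In this domain $I$ is analytic in $s_1,s_2$ and invariant under their positive rescaling, so it is constant. For $\pi/2<\arg\zeta<\pi$ we may therefore set $s_1=i$, $s_2=1$. Scaling then gives $I=(i/4)(-\zeta)^{-3/2}B_j$, and this extends analytically to all $y>0$. Hence
\[
\tau(FG_0^3)=\tfrac{i}{4}\beta(F)(-\zeta)^{-3/2}+O(|\zeta|^{-1/2}).
\]
Since $\partial_z^2G_0=2G_0^3$, two integrations complete the proof. $\square$

\subsection{Repeated scattering between two centres}

Repeated scattering between a pair of centres is controlled by $K(z)=\sum_\r\|G_0(\r,0)\|^4$. Equation~(\ref{norms}) gives
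\begin{equation}
K\le C\|G_0\|_1^2\|G_0\|_2^2\le Cy^{-1}\ln^2y ,
\label{K0}
\end{equation}
which is not quite sufficient. For a single analytic branch, Lukkarinen \cite{Lukkarinen} showed that such crossing terms gain a power of $y$ when no level set contains a plane. We need a version for touching branches.

{\bf Lemma 2.} \emph{There is $0<a<1$ such that $K(z)\le Cy^{a-1}$ for small $y$ and $|\zeta|\le y^{1-a}$.}

\emph{Proof.} Let $S_\delta$ be the set of $\k$ with an eigenvalue within $\delta$ of $\lambda_0$. Its volume is $O(\delta)$. Let ${\cal V}(\delta)$ be the volume of the set of $(\k,\k',\k'')\in S_\delta^3$ with $\k+\k'-\k''\in S_\delta$. We first show that ${\cal V}=o(\delta^3)$.

Let $\mu$ be a weak limit of the measures $\delta^{-1}1_{S_\delta}d^3k$ along a sequence $\delta\to0$. Near a point of $S$ other than a saddle, the relevant eigenvalues increase at a rate at least $\kappa$ along lines parallel to $\v$. Each such line meets $S_\delta$ locally in a length $O(\delta)$, so a ball of radius $s$ has $\mu$-measure $O(s^2)$. At distance $s$ from a saddle, the eigenvalues of $M(\p,0)$ increase at a rate at least $\kappa s$. The shell $s\le|\p|\le2s$ therefore contains a volume $O(s\delta)$ of $S_\delta$, and $\mu$ has no mass at the saddle. Thus $\mu$ is absolutely continuous with respect to area on $S$.

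Along the same sequence, $\limsup{\cal V}/\delta^3$ is at most the $\mu^{\otimes3}$-measure of $\{\k+\k'-\k''\in S\}$. Suppose this measure is positive. Up to zero area, the analytic set $S$ is a finite union of connected analytic surfaces. The analytic function $\det[D_0(\k+\k'-\k'')-\lambda_0]$ must then vanish identically on a product of three of them. Since $S$ has no interior, the map $\k+\k'-\k''$ has rank at most two on that product. The tangent planes at all $\k$ and $\k'$ therefore coincide. The first surface is then planar, contrary to (H2).

We now use the theorem of Comte, Lion and Rolin \cite{CLR}: the volumes of the members of a bounded globally subanalytic family are a polynomial in globally subanalytic functions of the parameter and their logarithms. Our family is of this type, since $D_0(\k)$ is a trigonometric polynomial. By Puiseux expansion, either ${\cal V}$ vanishes for small $\delta$, or ${\cal V}\sim C\delta^{\alpha}|\ln\delta|^n$ with an integer $n\ge0$. As ${\cal V}=o(\delta^3)$, it follows that ${\cal V}\le C\delta^{3+a'}$ for some $a'>0$.

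Take $\delta=y^{4/(4+a')}$ and $|\zeta|\le\delta/2$, and split $G_0(\k)$ into its parts inside and outside $S_\delta$. By Parseval's identity, the inner part contributes at most $Cy^{-4}{\cal V}(\delta)\le C/\delta$ to $K$. As in Eq.~(\ref{K0}), the outer part contributes at most $C\delta^{-1}\ln^2\delta$. The lemma follows for any $a<a'/(4+a')$. $\square$

\section{Structural models}
\label{s3}

Let $J_\r$ embed the displacements of a fixed finite cluster of atoms around cell $\r$ into the space of all displacements. We consider two classes of disordered structures.

\emph{Positional or force-constant disorder (P).} Each cell carries an independent, identically distributed, bounded random vector $\xi_\r$ of zero mean, and
\[
D=D_0+\sum_\r J_\r\,\Phi(\{\sigma\xi_{\r+\r'}\}_{|\r'|\le C})\,J_\r^\dagger .
\]
Here $\Phi$ is a smooth, real symmetric matrix function with $\Phi(0)=0$. If $\sigma\xi_\r$ are atomic displacements, this is the thermally distorted crystal of Ref.~\onlinecite{Simdyankin} in the Einstein approximation. Random force constants and masses are also included. Taylor expansion gives
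\[
V\equiv D-D_0=\sigma\sum_\r w_\r+\sigma^2\sum_\r U_\r .
\]
Both $w_\r$ and $U_\r$ are bounded and supported near $\r$. The matrix $w_\r$ is linear in $\xi_\r$, while $U_\r=U_\r^{(0)}+O(\sigma)$ depends only on nearby $\xi$. We put
\[
\ve=\sigma^2,\qquad \Sigma(z)=\sum_\r\E\,[U^{(0)}_\r-w_\r G_0w_\r].
\]

\emph{Topological disorder (T).} Each cell independently contains a defect ($n_\r=1$) with probability $c$, and
\begin{equation}
D=D_0+\sum_\r n_\r J_\r WJ_\r^\dagger .
\label{modelT}
\end{equation}
The real symmetric matrix $W$ is fixed and need not be small. It may cut, add or switch bonds. Where two defects are closer than a fixed distance, the nearby matrix elements may be changed by any bounded, local, translation-covariant rule, for example by deleting both defects. With $\cG=J_0^\dagger G_0J_0$, we assume that $\det[1+\cG(\lambda_0+i0)W]\ne0$, so that a single defect has no undamped resonance exactly at $\lambda_0$. We put
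\[
\ve=c,\qquad t=W(1+\cG W)^{-1},\qquad \Sigma(z)=\sum_\r J_\r tJ_\r^\dagger ,
\]
and reduce $\delta_0$ so that $(1+\cG W)^{-1}$ is bounded for $|\zeta|\le\delta_0$.

In both classes $\Sigma$ is periodic and of finite range, and $\Im\Sigma\le0$. The disorder will enter the results only through
\begin{equation}
\Delta-i\Gamma=\beta[\Sigma(\lambda_0+i0)]/\beta(1),\qquad\Gamma\ge0 .
\label{DG}
\end{equation}
Thus $\ve\Delta$ is the mean level-repelling shift of the saddle-point modes and $\ve\Gamma$ is their mean width.

\section{Results}
\label{s4}

\subsection{Level-repelling and broadening effects}
\label{s4a}

{\bf Theorem 1.} \emph{Assume (H1) and (H2). There is $\gamma>0$, depending only on the crystal, with the following property. For any model of class P or T, uniformly for $\ve^{2/3+\gamma}\le\eta\le\ve^{2/3}$ and for $x$ in a fixed neighbourhood of zero,}
\begin{equation}
\rho_\eta(\lambda_0+x)=(\phi_\eta*\rho_0)(\lambda_0+x)
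-\frac{\ve A}{2}\,\phi_\eta*\left(\Delta\,x_-^{-1/2}+\Gamma\,x_+^{-1/2}\right)
+O[\ve^\gamma(\ve^{2/3}+|x|)] .
\label{shape}
\end{equation}

At this order, level repelling acts only below the singularity and broadening only above it.

The proof rests on two resolvent estimates. We write $\lesssim$ for an inequality that holds up to a factor $C_\nu\ve^{-\nu}$ for every $\nu>0$. For $y\ge\ve^{3/4}$ and bounded $x$,
\begin{equation}
\|G-G_0\|_1\lesssim(\ve/y)^{1/2},\qquad \|G-G_0\|_2\lesssim\ve^{1/2}/y .
\label{apriori}
\end{equation}
If also $|\zeta|\le\delta_0/2$, the remainder ${\cal E}(z)=\tau(G)-\tau(G_0)+\ve\tau(\Sigma G_0^2)$ satisfies
\begin{equation}
|{\cal E}|\lesssim(\ve/y)^{5/2}+\ve^{3/2}/y+\ve^2K^*/y ,
\label{rem}
\end{equation}
where $K^*$ is the maximum of $K$ on the disc of radius $y/2$ about $z$.

\subsubsection{Proof of the estimates for positional disorder}

Write $G_0=\Lambda\Theta\Lambda$, with $\Lambda=|G_0|^{1/2}$ and a unitary $\Theta$ commuting with it. Put $X=\Lambda V\Lambda$ and $H_\r=\Lambda w_\r\Lambda$. Since $w_\r$ is local, $\sum_\r H_\r^2\le C\|G_0\|_1\Lambda^2\le Cy^{-1}\ln(1/y)$.

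The noncommutative Khintchine inequality \cite{LP}, after symmetrization, states that $\E\tr(\sum H_\r)^{2m}\le C_m\E\tr(\sum H_\r^2)^m$ for independent centred Hermitian matrices. Its use for weak disorder follows Black, Drogin and Hern\'andez \cite{Black}. We apply it in periodic boxes and let their size grow, which is allowed because $\Lambda$ decays exponentially in space at fixed $y$. For every finite $m$ this gives
\begin{equation}
\Big\|\sigma\sum_\r H_\r\Big\|_m\lesssim(\ve/y)^{1/2},\qquad
\Big\|\sigma^2\sum_\r\Lambda U_\r\Lambda\Big\|_m\le C\ve/y ,
\label{Khin}
\end{equation}
where the second bound holds even in operator norm. Now expand
\[
G=\sum_{n<N}\Lambda\Theta(-X\Theta)^n\Lambda+G\Lambda^{-1}(-X\Theta)^N\Lambda .
\]
The last term is $\lesssim y^{-3/2}(\ve/y)^{N/2}$ in both norms of Eq.~(\ref{apriori}), which is negligible for large fixed $N$. To the other terms we apply H\"older's inequality, using Eq.~(\ref{Khin}) with large $m$ and Eq.~(\ref{norms}) with $m$ just above 1 or 2. This proves Eq.~(\ref{apriori}). Counting $w$ as first order and $U$ as second order, it also shows that all terms of order five or higher contribute $\lesssim(\ve/y)^{5/2}$ to $\tau(G)$.

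The first order vanishes on averaging. The second gives $-\ve\tau(\Sigma G_0^2)+O(\sigma^3y^{-1/2})$. For the third and fourth orders we use $\tau[G_0(VG_0)^n]=n^{-1}\partial_z\tau[(VG_0)^n]$ and expand the cyclic trace in cumulants. A cumulant vanishes unless its sites are within a bounded distance of each other, and $\E w_\r=0$. Three kinds of terms remain.

(i) A single cumulant contains only short-distance elements of $G_0$ and is $O(\sigma^3)$.

(ii) Two cumulants that do not interlace give $\sigma^4\tau(FG_0F'G_0)$, where each of $F,F'$ is $\sum\E U_\r$ or $\sum\E w_\r G_0w_\r$. This is $O(\sigma^4y^{-1/2})=O(\sigma^3)$ by Eq.~(\ref{L1a}).

(iii) Two interlaced pairs of factors $w$ give $O(\sigma^4K)$.

By Cauchy's estimate on the disc, the derivative $\partial_z$ costs a factor $2/y$. This proves Eq.~(\ref{rem}).

\subsubsection{Proof of the estimates for topological disorder}

Here $W$ is not small and groups of defects may resonate. We therefore differentiate with respect to $c$ instead of expanding in $W$. Such differentiation has also been used for randomly sprinkled graphs \cite{Knowles}.

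The matrix $G-G_0=-G(D-D_0)G_0$ has rank $O(c)$ per cell and norm at most $2/y$. Therefore
\begin{equation}
\|G-G_0\|_1\le Cc/y,\qquad\|G-G_0\|_2^2\le Cc/y^2 ,
\label{rank}
\end{equation}
which implies Eq.~(\ref{apriori}). The rule for neighbouring defects has rank $O(c^2)$ per cell and changes $\tau(G)$ by only $O(c^2/y)$. It suffices to treat Eq.~(\ref{modelT}) as it stands.

Let $G'$ be the resolvent with $n_0=0$, and $G'+Y$ that with $n_0=1$. Put
\[
h_\r=J_\r^\dagger(G-G_0)J_\r,\qquad h'_\r=J_\r^\dagger(G'-G_0)J_\r,\qquad d=|(G'-G_0)J_0| ,
\]
where $|\cdot|$ is the Hilbert--Schmidt norm. The event $n_0=0$ is independent of $G'$ and has probability at least $1/2$. Equation~(\ref{rank}) thus gives $\E|h'_\r|\le Cc/y$ and $\E d^2\le Cc/y^2$.

We compare
\[
Y=-G'J_0W[1+(\cG+h_0')W]^{-1}J_0^\dagger G'\qquad\text{with}\qquad Y^0=-G_0J_0tJ_0^\dagger G_0 .
\]
If $|h_0'|$ is below a suitable constant, the inverse is bounded and Lipschitz in $h'_0$. Since $|G_0J_0|^2\le C/y$, the trace norm then obeys
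\[
\|Y-Y^0\|_{\rm tr}\le C(d^2+dy^{-1/2}+|h'_0|/y).
\]
The same bound holds for larger $|h_0'|$, because $Y$ and $Y^0$ have bounded rank and norm $O(1/y)$. Hence
\begin{equation}
\E\|Y-Y^0\|_{\rm tr}\le Cc^{1/2}y^{-3/2}.
\label{YY}
\end{equation}

Put $Y_\r=J_\r^\dagger YJ_\r$, and similarly $Y^0_\r$, so that $\sum_\r|Y_\r-Y^0_\r|\le C\|Y-Y^0\|_{\rm tr}$. At fixed $y$ the influence of $n_\r$ on $h_0$ decays exponentially in $|\r|$. We can therefore differentiate the product measure term by term (Russo's formula \cite{Russo}). After translating the varied cell to the origin we obtain, for any Lipschitz function $\Psi$,
\begin{equation}
\frac{d}{dc}\,\E\Psi(h_0)=\E\sum_\r[\Psi(h'_\r+Y_\r)-\Psi(h'_\r)] .
\label{Russo}
\end{equation}

We use this identity twice. For $\Psi(h)=h$, we have $\sum_\r Y_\r^0=-J_0^\dagger G_0\Sigma G_0J_0=O(y^{-1/2})$ by Eq.~(\ref{L1a}). For $\Psi(h)=\psi(h)\equiv(1+|h|^2)^{1/2}-1$, the summand is at most
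\[
|Y_\r-Y_\r^0|+|h_\r'||Y^0_\r|+|Y_\r^0|^2 ,
\]
with $\sum|Y_\r^0|\le C/y$ and $\sum|Y^0_\r|^2\le CK$. Using Eq.~(\ref{YY}) and integrating from $c=0$, we find
\begin{equation}
|\E h_0|+\E\psi(h_0)\le C[cy^{-1/2}+(c/y)^{3/2}+cK].
\label{local}
\end{equation}
The same bound holds for $h_0'$. Indeed, $\E\psi(h'_0)\le2\E\psi(h_0)$, and $\E h_0-\E h_0'=c\,\E Y_0$ is $O[c+(c/y)^{3/2}]$.

It remains to pass to the total trace. We have $\tr(Y-Y^0)=-\partial_z\ell$, where $\ell=\ln\det(1+h_0't)$ is continued from zero along $\det(1+sh'_0t)$, $0\le s\le1$. This determinant is proportional to $\det[1+(\cG+sh_0')W]$, which cannot vanish because $\Im(\cG+sh'_0)>0$. It is a polynomial in $s$ whose degree is at most the size of $W$, so $\Im\ell$ is bounded by a constant for every configuration. Together with Taylor's formula for small $h_0'$, this gives
\[
|\Im\ell-\Im\tr(h'_0t)|\le C\psi(h'_0).
\]
Thus $|\Im\E\ell|$ obeys the bound (\ref{local}). The function $\E\ell$ is analytic, so $|\partial_z\E\ell|$ is at most $C/y$ times the maximum of $|\Im\E\ell|$ on the disc. Finally, $d\tau(G)/dc=\E\tr Y$ and $\tr Y^0=-\tau(\Sigma G_0^2)$. Integration over $c$ proves Eq.~(\ref{rem}).

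\subsubsection{Passage to real frequencies}

Let $f=\phi_\eta(\cdot-\lambda)$. For any $N$, its Taylor polynomial in $iy$, cut off smoothly at $|y|=\eta$, is an almost analytic extension $\tilde f$ \cite{Davies}. It is supported in $|\Re z-\lambda|\le\eta$, $|y|\le\eta$, and $|\bar\partial\tilde f|\le C_N\eta^{-2}(|y|/\eta)^N$. For an analytic function ${\cal F}=O(1/y)$, Stokes' theorem gives
\begin{equation}
\Big|\int f(\lambda'){\cal F}(\lambda'+i0)\,d\lambda'\Big|\le 2\int_{y>0}|\bar\partial\tilde f|\,|{\cal F}|\,dx\,dy
\le C\max_{\eta\ve^\gamma\le y\le\eta}|{\cal F}|+O(\ve).
\label{HS}
\end{equation}
The maximum is taken over the support of $\tilde f$. The region $y<\eta\ve^\gamma$ contributes $O(\ve^{\gamma N}/\eta)$, which is $O(\ve)$ for large $N$.

Take ${\cal F}={\cal E}$ and $\gamma=\min(a/14,1/42)$. The relevant $y$ lie between $\ve^{2/3+2\gamma}$ and $\ve^{2/3}$, so the first two terms of Eq.~(\ref{rem}) are at most $\ve^{5/6-5\gamma}\le\ve^{2/3+2\gamma}$. If $|x|\le\ve^{2/3-7\gamma}$, Lemma 2 applies on the discs, since $2a/3>9\gamma$. The third term is then $O(\ve^{2/3+5\gamma})$. For larger $|x|$, Eq.~(\ref{K0}) makes it $\lesssim\ve^{2/3-4\gamma}\le\ve^{3\gamma}|x|$. Choosing $\nu=\gamma$ gives the error stated in Eq.~(\ref{shape}).

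For the explicit term, Lemma 1 gives
\[
\tau(\Sigma G_0^2)=\tfrac{i\pi}{2}A(\Delta-i\Gamma)(-\zeta)^{-1/2}+O(1).
\]
On the real axis $(-\zeta)^{-1/2}=x_-^{-1/2}+ix_+^{-1/2}$. Taking $\pi^{-1}\Im\tau(G)$ completes the proof of Theorem 1. $\square$

\subsection{The boson peak}
\label{s4b}

Suppose now that the cusp is the peak of the crystalline reduced VDOS:

(H3) On a closed interval ${\cal I}\subset(0,\infty)$ with $\lambda_0$ in its interior, $R_0$ attains its maximum only at $\lambda_0$, and
\[
b\equiv\frac{\rho_0(\lambda_0)}{2\lambda_0}-\rho_0'(\lambda_0+)=-\frac{\omega_{\rm VH}}{2}R_0'(\lambda_0+)>0 .
\]
If the cusp is the global maximum, ${\cal I}$ may be the whole spectrum above any small fixed frequency.

{\bf Theorem 2.} \emph{Assume (H1)--(H3) and $\Gamma>0$. Let $\ve\to0$ with $\eta\ge\ve^{2/3+\gamma}$ and $\eta=o(\ve^{2/3})$, and put $x_*=(A\Gamma\ve/4b)^{2/3}$. Then, locally uniformly in $u>0$,}
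\begin{equation}
\frac{R_\eta(\lambda_0+ux_*)-R_0(\lambda_0)}{|R_0'(\lambda_0+)|\,x_*}\longrightarrow-u-\frac{2}{\sqrt u}.
\label{universal}
\end{equation}
\emph{Every point $\omega_{\rm BP}^2$ at which $R_\eta$ is maximal on ${\cal I}$ obeys Eq.~(\ref{main}), and}
\begin{equation}
\frac{R_\eta(\omega_{\rm BP}^2)-R_0(\omega_{\rm VH}^2)}{\omega^2_{\rm BP}-\omega^2_{\rm VH}}\longrightarrow3R_0'(\lambda_0+).
\label{three}
\end{equation}

\emph{Proof.} By Eqs.~(\ref{apriori}) and (\ref{HS}), $R_\eta\to R_0$ uniformly on ${\cal I}$. All maximizers therefore tend to $\lambda_0$, and only small $x$ need be considered. Let $P(x)=\frac12\omega_{\rm VH}[R_\eta(\lambda_0+x)-R_0(\lambda_0)]$. Equations~(\ref{cusp}) and (\ref{shape}) give
\[
P=-bx-A[1+O(x)]\,\phi_\eta*\chi+O(|x|^{3/2}+\ve^\gamma|x|)+o(\ve^{2/3}),
\]
where $\chi=x_-^{1/2}+\frac{\ve}{2}(\Delta x_-^{-1/2}+\Gamma x_+^{-1/2})$.

Consider first $x\le2\eta$. For a large enough constant $C$, we have $\chi\ge\frac12|x|^{1/2}$ when $x\le-C\ve$. On $(0,3\eta]$ we have $\chi\ge\kappa\ve/\sqrt\eta$. The interval $(-C\ve,0)$ has weight $O(\ve/\eta)$ in the convolution and contributes $O(\ve^{3/2}/\eta)$. Since $\ve\ll\eta$, it follows that $\phi_\eta*\chi\ge\kappa\ve/\sqrt\eta$. For $x\le-2\eta$ the convolution also exceeds $\kappa|x|^{1/2}$, which dominates the terms linear in $x$. Hence $P\le-\kappa\ve/\sqrt\eta$, and $P/x_*\to-\infty$ uniformly in this range.

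For $x\ge2\eta$, the convolution equals $\ve\Gamma[1+O(\eta/x)]/(2\sqrt x)$, and by convexity it is at least $\ve\Gamma/(2\sqrt x)$. Setting $x=ux_*$ gives Eq.~(\ref{universal}). It also gives the bound $P/(bx_*)\le-\frac12(u+2/\sqrt u)+o(1)$ throughout this range, which confines the maximizers to a compact subset of $u>0$. The function $u+2/\sqrt u$ has its only minimum at $u=1$, where it equals 3. $\square$

Neither the resolution function nor the shift $\Delta$ appears in these formulas. Equation~(\ref{three}) contains no property of the disorder at all. The top of the peak leaves the cusp along a line three times as steep as the high-frequency side of the crystalline curve.

\subsection{Hybridization effects}
\label{s4c}

We next ask which crystalline modes make up the modes at the peak. Let $f=\phi_\eta(\cdot-\lambda)$, and let $\Pi$ project on the crystalline modes with eigenvalues outside $[\lambda-\eta,\lambda+\eta]$. Their mean weight in the disordered eigenmodes inside this window is
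\[
w_{\rm out}(\lambda)=\tau[\Pi f(D)^2]/\tau[f(D)^2] .
\]

{\bf Theorem 3.} \emph{Under the conditions of Theorem 1, $w_{\rm out}(\lambda)\lesssim\ve/\eta$ for $\lambda$ near $\lambda_0$.}

\emph{Proof.} The Helffer--Sj\"ostrand formula \cite{Davies} reads $f(D)-f(D_0)=\pi^{-1}\int\bar\partial\tilde f\,(G-G_0)\,dx\,dy$. With Eq.~(\ref{apriori}), and small $|y|$ treated as in Eq.~(\ref{HS}), it gives $\|f(D)-f(D_0)\|_2^2\lesssim\ve/\eta^2$. This bounds the numerator, since $\Pi f(D_0)=0$. Equation~(\ref{cusp}) forces $\rho_0(\lambda_0)>0$, so $\|f(D_0)\|_2^2\ge\kappa/\eta$. As $\ve/\eta$ vanishes like a power of $\ve$, the denominator is also at least $\kappa/\eta$. $\square$

In Theorem 2, the window around $\omega_{\rm BP}^2$ lies entirely above $\lambda_0$. The modes at the peak are therefore hybrids of crystalline modes close to the singularity, as proposed in Ref.~\onlinecite{Simdyankin}. However, the saddle-point modes and all modes below them have vanishing weight in these hybrids.

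\subsection{Topological versus positional disorder}
\label{s4d}

Take a model of class T and a model of class P on the same crystal, both with $\Gamma>0$, and choose
\begin{equation}
\sigma^2=c\,\Gamma_{\rm T}/\Gamma_{\rm P}.
\label{match}
\end{equation}
By Theorem 2 the two peaks have the same position, height and shape, up to $o(c^{2/3})$. By Theorem 1 the spectra at $x\sim-c^{2/3}$ agree to this accuracy if and only if $\Delta_{\rm T}/\Gamma_{\rm T}=\Delta_{\rm P}/\Gamma_{\rm P}$. We now give an example in which all the assumptions can be verified and this last equality fails.

\emph{The crystal.} Consider the simple cubic lattice with unit scalar springs used in Ref.~\onlinecite{Schirmacher}, for which $D_0(\k)=6-2\sum_\alpha\cos k_\alpha$ and $\lambda_0=4$. The critical points on $S$ are $(\pi,0,0)$ and its two images. At each, $Q_j=-q_1^2+|\q_\perp|^2$, so $B_j=1/(8\pi)$ and $A=3/(4\pi^2)$. On any plane, the linear parts of $k_1,k_2,k_3$ span two dimensions. One of them is then nonzero and differs, even up to sign, from both others, so the sum of cosines is not constant. Thus (H1) and (H2) hold. The density $\rho_0$ is continuous, being the convolution of the densities of the chain (in $L^{3/2}$) and the square lattice (in $L^3$).

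To check (H3) for $\lambda<4$, substitute $q_\alpha=2\sin(k_\alpha/2)$. Then $R_0$ is proportional to the average of $\prod_\alpha(1-\lambda n_\alpha^2/4)^{-1/2}$ over unit vectors ${\bf n}$, and so increases strictly.

For $4\le\lambda\le8$, we use the square-lattice density at distance $4|s|\le4$ from its band centre. Multiplied by $2\pi^2$, it is
\[
\int_0^\infty\frac{dv}{\sqrt{(1+v^2)(s^2+v^2)}}=\Xi(s)-\ln|s|,\qquad
\Xi(s)=\int_0^\infty\frac{v\ln(v+\sqrt{v^2+s^2})}{(1+v^2)^{3/2}}\,dv ,
\]
by an integration by parts. Here $\Xi$ is even, $\Xi(0)=\ln4$, and differentiation under the integral gives $0\le\Xi'\le1/2$ for $s>0$. Convolution with the chain amounts to averaging over $k_3$ with $s=(\lambda-6+2\cos k_3)/4$. The average of $-\ln|s|$ is exactly $\ln4$. Hence
\[
|\rho_0'|/\rho_0\le1/(32\ln2)<1/(2\lambda),
\]
so $R_0$ decreases strictly on $[4,8]$. For $\lambda>8$ we have $\rho_0(\lambda)=\rho_0(12-\lambda)\le\rho_0(4)$. The cusp is therefore the global maximum. Since $s\le0$ at $\lambda=4$, we also have $\rho'_0(4+)\le0$, and
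\begin{equation}
\frac18\le\frac{b}{\rho_0(4)}\le\frac18+\frac{1}{32\ln2}.
\label{bsc}
\end{equation}

One further property is needed. The average of $[D_0(\k)-4-i0]^{-1}$ over $k_3$ has nonnegative real part. Indeed, with $s=2-2\cos k_1-2\cos k_2\ge-2$, this real part is zero for $|s|<2$ and $(s^2-4)^{-1/2}$ for $s>2$.

\emph{Random force constants.} Let the springs be $1+\sigma\xi$, with independent $\xi$ of unit variance. Then $\Sigma=-\frac13[1+z\tau(G_0)]D_0$, so that $\Delta_{\rm P}\le-4/3$ and $\Gamma_{\rm P}=16\pi\rho_0(4)/3$. The saddle-point level is pushed down, but the peak moves up:
\[
\omega_{\rm BP}-2\sim\frac14\left[\frac{\rho_0(4)}{\pi b}\right]^{2/3}\sigma^{4/3}.
\]
By Eq.~(\ref{bsc}), the coefficient lies between $0.37$ and $0.47$.

There is a check that involves no smoothing. For Cauchy-distributed springs of half-width $\ve$, Lloyd's argument \cite{Lloyd} gives exactly $\E G=[(1-i\ve)D_0-z]^{-1}$. Equation~(\ref{L1b}) then yields Eq.~(\ref{universal}) at $\eta=0$, with $\Gamma=\lambda_0$. This model is unstable and serves only as a check.

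\emph{Switched bonds.} Label the sites $(0,0,0)$, $(1,0,0)$, $(1,1,0)$, $(0,1,0)$ by $1,2,3,4$. A defect replaces the bonds 12 and 34 by the bonds 13 and 24, in the spirit of Ref.~\onlinecite{WWW}. Overlapping defects are deleted. Every atom keeps six unit springs, but five-membered rings appear. This is disorder of connectivity alone, the case left open in Ref.~\onlinecite{Simdyankin}. The defect matrix is
\[
W=2(\e_+\e_+^T-\e_-\e_-^T),\qquad \e_+=\tfrac12(1,1,-1,-1),\quad \e_-=\tfrac12(1,-1,1,-1).
\]
By reflection symmetry, $\cG$ does not couple $\e_+$ and $\e_-$. Its diagonal elements $\cG_\pm$ at $4+i0$ are zone averages of $G_0(\k)$ with weights $(1\pm\cos k_1)(1-\cos k_2)$. Therefore $\Im\cG_\pm>0$ and $\Re\cG_\pm\ge0$, and the determinant $(1+2\cG_+)(1-2\cG_-)$ is nonzero. At the saddles, the only nonzero weight is that of $\e_+$ at $(0,\pi,0)$, which equals 4. Equation~(\ref{DG}) becomes
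\[
\Delta_{\rm T}-i\Gamma_{\rm T}=\frac{8}{3(1+2\cG_+)},\qquad\text{so that}\quad\Delta_{\rm T}>0,\quad\Gamma_{\rm T}>0 .
\]

Switched bonds and random force constants thus shift the saddle-point level in opposite directions. With the matching (\ref{match}) they produce the same boson peak to leading order, while their low-frequency flanks differ at order $c^{2/3}$.

\section{Conclusions}
\label{s5}

For crystals satisfying (H1)--(H3), we have proved that the boson peak develops out of the van Hove cusp under both dilute topological disorder and weak positional disorder. Its initial motion is set by the broadening of the saddle-point modes and is independent of their level-repelling shift. The peak rises in frequency as $c^{2/3}$ or $\sigma^{4/3}$ and has the universal shape (\ref{universal}). Wherever the peak of such a solid lies below the singularity at strong disorder, its position must depend non-monotonically on the disorder.

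The proposal that positional disorder simulates topological disorder holds at the peak, with the explicit matching (\ref{match}). It can fail just below the singularity.

These results are asymptotic in the disorder. They assume perturbations of finite range and refer to a resolution that is finer than the displacement but not zero. They do not determine the peak of a strongly disordered glass such as that of Ref.~\onlinecite{Simdyankin}.

\end{document}
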